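\documentclass[oneside]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand*{\div}{\operatorname{div}}
\newcommand*{\curl}{\operatorname{curl}}
\newcommand*{\bydef}{\overset{\rm def}{=}}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\T}{\mathcal{T}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title[Euler--Maxwell at critical regularity]{The incompressible Euler--Maxwell system at critical regularity and the speed of light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the planar incompressible Euler--Maxwell system with the normal structure, solutions with bounded vorticity were known to exist globally for electromagnetic data with $\frac74$ derivatives, when the speed of light $c$ is large, and locally for data with $\frac32$ derivatives. We show that one derivative is enough. Global weak solutions exist for electromagnetic data in $H^1$, and they are unique Yudovich solutions for data in $B^1_{2,1}$ with bounded vorticity. The threshold on $c$ is polynomial in the energy, instead of exponential, and the bounds are uniform in $c$. For an arbitrary $c$, the same theory holds as long as the fluid stays slower than light.

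These results are sharp. Generic data in $H^1$, or in $B^1_{2,r}$ with $1<r\leq 2$, have no Yudovich solution on any time interval. The same is true in $H^s$, for $1<s<\frac32$, as soon as the initial speed exceeds $c$ somewhere. Finally, at any Sobolev regularity of the field, uniform global bounds fail without a restriction on $c$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article deals with the Cauchy problem for the incompressible Euler--Maxwell system
\begin{equation}\label{EM}
\begin{cases}
\begin{aligned}
\text{\tiny(Euler)}&&&\partial_t u+u\cdot\nabla u=-\nabla\Pi+j\times B, &\div u=0,&\\
\text{\tiny(Amp\`ere)}&&&\tfrac1c\partial_tE-\nabla\times B=-j, &\div E=0,&\\
\text{\tiny(Faraday)}&&&\tfrac1c\partial_tB+\nabla\times E=0, &\div B=0,&\\
\text{\tiny(Ohm)}&&&j=\sigma\big(cE+P(u\times B)\big), &\div j=0,&
\end{aligned}
\end{cases}
\end{equation}
where $(t,x)\in[0,\infty)\times\R^2$ and the fields have the normal structure
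\begin{equation}\label{normal}
u=(u_1,u_2,0),\qquad E=(E_1,E_2,0),\qquad B=(0,0,b).
\end{equation}
It couples an ideal conducting fluid of velocity $u$ to an electromagnetic field $F\bydef(E,b)$ through the current $j$. Here $c>0$ is the speed of light, $\sigma>0$ is the conductivity and $P$ is the Leray projector. We write $\omega=\partial_1u_2-\partial_2u_1$ for the vorticity. All data below are understood to satisfy \eqref{normal} and the divergence constraints. Regular solutions obey the energy identity
\begin{equation}\label{energy}
\norm{(u,F)(t)}_{L^2}^2+\frac2\sigma\int_0^t\norm{j}_{L^2}^2\,dt'=\mathcal E_0^2,
\qquad \mathcal E_0\bydef\norm{(u_0,F_0)}_{L^2}.
\end{equation}

By a \emph{weak solution} we mean a distributional solution such that $(u,F)$ is weakly continuous in time with values in $L^2$ and $u$ is bounded on compact time intervals. It is a \emph{Yudovich solution} if, moreover, $\omega\in L^\infty_t(L^4\cap L^\infty)$ on compact time intervals. This includes the usual class $\omega\in L^\infty_t(L^2\cap L^\infty)$.

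\subsection{Main results}

Ars\'enio and Houamed \cite[Theorem 1.1]{AH} constructed global weak solutions of \eqref{EM} for $u_0\in H^1\cap\dot W^{1,p}$ and $F_0\in H^s$, with $p>2$ and $\frac74<s<2$, when $c$ exceeds a threshold which grows exponentially with a power of $\mathcal E_0$. Their solutions are unique Yudovich solutions if $\omega_0$ is bounded. Our first theorem lowers the regularity of the field to the level at which its norm has the same scaling as $c$.

\begin{thm}\label{thm:global}
Let $2<p<\infty$ and $\vartheta=\frac p{2p-2}$. There is a constant $C>0$, depending only on $p$, with the following property. If $u_0\in L^2$, $\omega_0\in L^p$, $F_0\in H^1$ and
\begin{equation}\label{threshold}
c>c_0\bydef C(1+\sigma\mathcal E_0)^{6p}\Big(\sigma^{\vartheta-1}\norm{\omega_0}_{L^p}^{\vartheta}+\norm{\nabla F_0}_{L^2}\Big),
\end{equation}
then \eqref{EM} has a global weak solution which satisfies \eqref{energy}, $|u|\leq\frac c2$ and
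\begin{equation}\label{bounds}
\omega\in L^\infty_tL^p,\qquad F\in L^\infty_tH^1,\qquad (cE,b)\in L^2_t\dot H^1 .
\end{equation}
Furthermore:
\begin{enumerate}
\item[(i)] If $\omega_0\in L^2$, then $\omega\in L^\infty_tL^2$.
\item[(ii)] If $p=4$, $\omega_0\in L^\infty$ and $F_0\in B^1_{2,1}$, then $\omega\in L^\infty_{t,x}$ and $F\in L^\infty_tB^1_{2,1}$, and the solution is the only Yudovich solution with these data.
\end{enumerate}
The bounds in \eqref{bounds}, \textup{(i)} and \textup{(ii)} are global in time and uniform in $c>c_0$.
\end{thm}

Part (ii) applies to every $u_0\in H^1$ with bounded vorticity and every $F_0\in H^s$ with $s>1$. The only purpose of \eqref{threshold} is to keep the fluid slower than light, as the next result shows.

\begin{thm}\label{thm:local}
Let $c>0$ be arbitrary, $2<p<\infty$ and $0<\kappa<1$. Suppose that $u_0\in L^2$, $\omega_0\in L^p$, $F_0\in H^1$ and $\norm{u_0}_{L^\infty}<\kappa c$. Then there are $T\in(0,\infty]$ and a weak solution on $[0,T)$ which satisfies $|u|\leq\kappa c$, \eqref{energy}, \eqref{bounds}, \textup{(i)} and \textup{(ii)}. The bounds depend only on $p$, $\kappa$, $c$, $\sigma$ and the norms of the data. If $T<\infty$, then the solution extends to $[0,T]$ and $\norm{u(T)}_{L^\infty}=\kappa c$.
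\end{thm}

Neither the space $B^1_{2,1}$ nor the restriction on the speed can be relaxed.

\begin{thm}\label{thm:sharp}
Let $c,\sigma>0$ and fix any $u_0\in L^2$ with $\omega_0\in L^4\cap L^\infty$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Y=B^1_{2,r}$ with $1<r\leq2$ (for instance $Y=H^1$);
\item[(b)] $Y=B^1_{2,1}$ and $\norm{u_0}_{L^\infty}\geq c$;
\item[(c)] $Y=H^s$ with $1<s<\frac32$, and $\norm{u_0}_{L^\infty}>c$.
\end{enumerate}
Then the set of $F_0\in Y$ for which \eqref{EM} has a Yudovich solution on some interval $[0,T]$, with $T>0$, is meagre in $Y$.
\end{thm}

Thus, for a given $u_0$ and $1\leq r\leq 2$, a local Yudovich solution exists for every $F_0\in B^1_{2,r}$ if and only if $r=1$ and $\norm{u_0}_{L^\infty}<c$. In particular, Theorem \ref{thm:global} is false without a restriction on $c$.

For smoother fields there is a different obstruction, which concerns long times. The bounds of \cite[Theorem 3.3]{AH} are uniform on bounded sets of data satisfying the condition on $c$. No such statement holds for all $c$.

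\begin{thm}\label{thm:dipole}
For all $c,\sigma>0$, there is a velocity $u_0\in H^1\cap W^{1,\infty}$ with the following property. For every $s\geq1$, $2<p<\infty$ and $M>0$, there is $F_0\in C_c^\infty$ with $\norm{F_0}_{H^s}\leq M^{-1}$ such that no global weak solution with data $(u_0,F_0)$ satisfies
\begin{equation}\label{M:bound}
\norm{u}_{L^\infty(\R^+;L^2)}+\norm{\omega}_{L^\infty(\R^+;L^p)}+\norm{F}_{L^\infty(\R^+;H^s)}\leq M .
\end{equation}
\end{thm}

\begin{rem}
We do not decide whether a smooth solution which is faster than light can blow up in finite time. Theorem \ref{thm:dipole} excludes uniform global bounds, but not global existence. Also, the optimality of our regularity assumption concerns bounded vorticities. We do not claim that $H^1$ is optimal when $p$ is finite.
\end{rem}

\subsection{Earlier work on incompressible plasmas}

The global theory of \cite{AH} places $\nabla b$ in $L^2_tL^\infty_x$ by means of damped Strichartz estimates, which cost $\frac74$ derivatives. The endpoint reached there is $B^{7/4}_{2,1}$. The limit $c\to\infty$ is studied further in \cite{AH2}, and Houamed showed in \cite{H1} that the Yudovich theory can fail without \eqref{normal}.

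The work closest to ours is the recent article \cite{H2} of Houamed. It proves local well-posedness in the Yudovich class for $F_0\in H^{3/2}$ and $\norm{u_0}_{L^\infty}<c$. Its main tool is a trace estimate for half-waves on time-like curves, which extends an estimate of Fang and Wang \cite{FW}, and which we also use (see \eqref{free:trace}). It is suggested in \cite{H2} that $\frac32$ may be optimal for the local theory. Theorems \ref{thm:local} and \ref{thm:sharp} show that the optimal exponent is $1$, and that the condition on the speed is unavoidable below $\frac32$.

Three other ideas are borrowed. The first is that a wave becomes smoother when it is integrated along the path of a slower particle. This comes from the theory of the Vlasov--Maxwell system \cite{GS,KS,BGP}, and \eqref{division} is a Fourier version of the Glassey--Strauss decomposition of derivatives. The second is the subcharacteristic condition for relaxation systems \cite{Liu}, which lies behind \eqref{subchar}. The third is the amplification of a wave packet along a ray on which the fluid is faster than light. Yu \cite{Yu} used it for Maxwell's equations with a prescribed velocity. In Theorem \ref{thm:dipole} the velocity has to solve the coupled system.

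\subsection{Strategy of proof}

The vorticity gained by a particle is the integral of $-j\cdot\nabla b$ along its path. The trace estimate bounds $\nabla b$ in $L^2_t$ on this path at the price of $\frac32$ derivatives, whereas $j$ costs only $\frac12$. We balance the two factors. On a time-like path, $\nabla b$ is a time derivative, up to errors, so that we can integrate by parts when $b$ has the higher frequency. The errors involve the acceleration of the particle and the time derivative of the current, and are controlled by the equations. At low frequencies, Amp\`ere's law gives the cancellation $j\cdot\nabla b=-c^{-1}\partial_tE\cdot\nabla b$, which is responsible for the polynomial threshold.

The boundary term of the integration by parts contains the field itself, so it is unbounded for data in $H^1$. If the particle is as fast as light or faster, then the integration by parts is impossible, because some wave fronts travel with the particle. These are the two mechanisms behind Theorem \ref{thm:sharp}.

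\subsection{Notation}

We write $v^\perp=(-v_2,v_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\curl v=\partial_1v_2-\partial_2v_1$ and $\norm{\cdot}_q=\norm{\cdot}_{L^q(\R^2)}$. In $L^qL^r$, the first exponent refers to time. For $\lambda\in2^{\mathbb Z}$, the operator $S_\lambda$ is a smooth Fourier cutoff to $|\xi|\leq2\lambda$, equal to one for $|\xi|\leq\lambda$, and $g_\lambda=(S_\lambda-S_{\lambda/2})g$. The norm of $\dot B^1_{2,r}$ is the $\ell^r$-norm of $\norm{\nabla g_\lambda}_2$, and $B^1_{2,r}=L^2\cap\dot B^1_{2,r}$. We refer to \cite{BCD} for these spaces and for Bernstein's inequalities.

Let $K_\lambda(x)=\lambda^2(1+\lambda|x|)^{-3}$. If the symbol $\mathfrak m$ is homogeneous of degree $k$ and smooth away from the origin, then
\begin{equation}\label{kernel}
|\mathfrak m(D)g_\lambda|\lesssim\lambda^k\min\big\{K_\lambda*|g_\lambda|,\ K_\lambda*|g|\big\}.
\end{equation}

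\section{The effect of subluminal transport on electromagnetic waves}\label{sec:linear}

\subsection{Dimensional analysis}\label{sec:scaling}

If $(u,F)$ solves \eqref{EM}, then $(\tilde u,\tilde F)(t,x)=c^{-1}(u,F)\big(\frac t{\sigma c^2},\frac x{\sigma c}\big)$ solves it with $c=\sigma=1$. One has
\begin{equation}\label{scaling}
\begin{gathered}
\tilde{\mathcal E}_0=\sigma\mathcal E_0,\qquad
\norm{\tilde\omega}_q=\sigma^{\frac2q-1}c^{\frac2q-2}\norm{\omega}_q,\qquad
\norm{\nabla\tilde F}_2=c^{-1}\norm{\nabla F}_2,\\
\norm{\tilde F}_{\dot B^1_{2,1}}\sim c^{-1}\norm{F}_{\dot B^1_{2,1}},\qquad
\norm{\nabla(\tilde E,\tilde b)}_{L^2L^2}=\sigma^{\frac12}\norm{\nabla(E,b)}_{L^2L^2}.
\end{gathered}
\end{equation}
From now on, we set $c=\sigma=1$. The system becomes
\begin{equation}\label{EM1}
\begin{gathered}
\partial_tu+P(u\cdot\nabla u+bj^\perp)=0,\qquad
\partial_tE+\nabla^\perp b=-j,\qquad
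\partial_tb+\curl E=0,\\
j=E-G,\qquad G\bydef P(bu^\perp)=\nabla^\perp\Delta^{-1}(u\cdot\nabla b).
\end{gathered}
\end{equation}
With $f\bydef u\cdot\nabla b$, it implies
\begin{equation}\label{wave}
\partial_t^2b-\Delta b=\curl j=-\partial_tb-f,
\qquad
\partial_t\omega+u\cdot\nabla\omega=-j\cdot\nabla b .
\end{equation}
Note that $\norm{\nabla E}_2=\norm{\partial_tb}_2$ and $\norm{\nabla j}_2=\norm{\partial_tb+f}_2$.

In this section and in Section \ref{sec:vorticity}, $(u,F)$ is a \emph{smooth} solution on $[0,T]$, that is, it belongs to $C^1([0,T];H^k)$ for all $k$. We assume that
\[
U\bydef\norm{u}_{L^\infty L^\infty}\leq\kappa<1 .
\]
Implicit constants depend only on $\kappa$ and $p$, and never on $T$. We set
\begin{gather*}
\alpha=1-\tfrac2p,\qquad \theta=\min\{\alpha,\tfrac12\},\qquad \Omega=\norm{\omega}_{L^\infty L^p},\\
m=1+\mathcal E_0+\norm{\nabla F_0}_2,\qquad \eps=\norm{\nabla F_0}_2+mU\leq 2m,\qquad V=\Omega+m\eps .
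\end{gather*}
In particular, $\vartheta=\frac1{1+\alpha}$. Since $\norm{\nabla u}_p\lesssim\norm{\omega}_p$, the Gagliardo--Nirenberg and Morrey inequalities give
\begin{equation}\label{GN}
\norm{u}_\infty\lesssim\norm{u}_2^{1-\vartheta}\norm{\omega}_p^{\vartheta},
\qquad |u(t,x)-u(t,y)|\lesssim\Omega|x-y|^\alpha .
\end{equation}
Writing a dyadic block as a convolution, we deduce that
\begin{equation}\label{commutator}
\norm{(ug)_\lambda-ug_\lambda}_2\lesssim\lambda^{-\alpha}\Omega\norm{g}_2 .
\end{equation}

\subsection{Energy estimates}

We measure the dyadic blocks of the field by
\[
a_\lambda\bydef\norm{\nabla F_\lambda(0)}_2+\norm{f_\lambda}_{L^2L^2},
\]
and, for $r\in\{2,p,\infty\}$, we introduce
\[
J_r\bydef\eps+\norm{j}_{L^2L^{2r}}+\norm{j}_{L^\infty L^{2r}}+\norm{\nabla S_1b}_{L^2L^{2r}} .
\]

\begin{lem}\label{lem:energy}
One has $\sum_\lambda a_\lambda^2\lesssim\eps^2$ and
\begin{gather}
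\norm{\nabla b}_{L^2L^2}\lesssim m,\qquad
\norm{\nabla(F,j)}_{L^\infty L^2}+\norm{\nabla(E,j)}_{L^2L^2}\lesssim\eps,\label{H1}\\
\norm{\nabla F_\lambda}_{L^\infty L^2}+\norm{\nabla(E_\lambda,j_\lambda)}_{L^2L^2}+\min\{1,\lambda\}\norm{\nabla b_\lambda}_{L^2L^2}\lesssim a_\lambda,\label{dyadic}\\
J_r\lesssim m^{\frac1r}\eps^{1-\frac1r}\quad(r=2,p),\qquad
\norm{\nabla_{t,x}u}_{L^\infty L^p}\lesssim V.\label{Jr}
\end{gather}
\end{lem}

\begin{proof}
Suppose that $\partial_t^2z+\partial_tz+u\cdot\nabla z-\Delta z=R$. Multiplying by $z+2\partial_tz$ and using $\div u=0$, we find
\begin{equation}\label{subchar}
\frac d{dt}\Big(\tfrac12\norm{z+\partial_tz}_2^2+\tfrac12\norm{\partial_tz}_2^2+\norm{\nabla z}_2^2\Big)
+(1-\kappa)\norm{\nabla_{t,x}z}_2^2\leq\int R\,(z+2\partial_tz)\,dx,
\end{equation}
because $2|\partial_tz\,u\cdot\nabla z|\leq\kappa|\nabla_{t,x}z|^2$. If the frequencies of $z$ are of size $\lambda$, it follows that
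\begin{equation}\label{subchar:dyadic}
\norm{\nabla_{t,x}z}_{L^2L^2}\lesssim(1+\lambda^{-1})\big(\norm{\nabla_{t,x}z(0)}_2+\norm{R}_{L^2L^2}\big).
\end{equation}

The choice $z=b$ and $R=0$ in \eqref{subchar} gives the first bound in \eqref{H1}. Hence $\norm{f}_{L^2L^2}\lesssim mU$ and $\sum a_\lambda^2\lesssim\eps^2$. Next, multiplying the wave equation by $\partial_tb$ gives
\[
\frac d{dt}\norm{\nabla F}_2^2+\norm{\nabla E}_2^2\leq\norm{f}_2^2,
\]
and the same holds for each dyadic block. This proves \eqref{H1} and \eqref{dyadic}, except for the last term of \eqref{dyadic}. For that term, apply \eqref{subchar:dyadic} to $z=b_\lambda$, with the velocity replaced by zero and $R=-f_\lambda$.

By \eqref{energy} and Ohm's law, $j$ is bounded by $2m$ in $L^2L^2$ and in $L^\infty L^2$. Moreover, $\norm{\nabla^2S_1b}_{L^2L^2}\lesssim\eps$ by \eqref{dyadic}. The bound on $J_r$ then follows from $\norm{g}_{2r}\lesssim\norm{g}_2^{1/r}\norm{\nabla g}_2^{1-1/r}$. Finally,
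\[
\norm{\partial_tu}_p\lesssim\Omega+\norm{b}_{2p}\norm{j}_{2p}\lesssim\Omega+m^{\frac2p}\eps^{2-\frac2p}\lesssim V.\qedhere
\]
\end{proof}

The next lemma propagates the Besov regularity. Its parameter $\eta$ is of order $c^{-1}$ in Theorem \ref{thm:global}.

\begin{lem}\label{lem:besov}
Let $\eta>0$ be such that
\begin{equation}\label{eta}
\norm{\nabla F_0}_2\leq\eta\quad\text{and}\quad\Omega\leq\eta^{1+\alpha}.
\end{equation}
Then $U\lesssim m\eta$, $\eps\lesssim m^2\eta$ and
\[
\sum_\lambda a_\lambda+J_\infty\lesssim m^2\big(\norm{F_0}_{\dot B^1_{2,1}}+\eta\big).
\]
\end{lem}

\begin{proof}
The first two bounds follow from \eqref{GN}. For $\lambda<\eta$, Bernstein's inequality gives $\norm{f_\lambda}_2\lesssim\lambda\norm{u}_2\norm{\nabla b}_2$, so that $f_\lambda$ is $O(m^2\lambda)$ in $L^2L^2$ and in $L^\infty L^2$.

For $\lambda\geq\eta$, let $R=u\cdot\nabla b_\lambda-f_\lambda$. By \eqref{commutator}, it is $O(m\Omega\lambda^{-\alpha})$ in these two spaces. Applying \eqref{subchar:dyadic} to $z=b_\lambda$, and noting that $U(1+\lambda^{-1})\lesssim m$, we obtain
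\[
a_\lambda\lesssim m\big(\norm{\nabla F_\lambda(0)}_2+m\Omega\lambda^{-\alpha}\big),
\qquad
\norm{f_\lambda}_{L^\infty L^2}\lesssim a_\lambda+m\Omega\lambda^{-\alpha}.
\]
Since $\Omega\sum_{\lambda\geq\eta}\lambda^{-\alpha}\lesssim\eta$, the sum $\sum_\lambda(a_\lambda+\norm{f_\lambda}_{L^\infty L^2})$ satisfies the claimed bound. Together with $\eps$, this sum controls $J_\infty$, by \eqref{dyadic} and the inequality $\norm{g}_\infty\lesssim\sum_\lambda\norm{\nabla g_\lambda}_2$.
\end{proof}

\subsection{Traces on particle paths}

Let $X(t,x)$ be the flow of $u$, which preserves the Lebesgue measure. For $2\leq r\leq\infty$, we define
\[
\norm{g}_{\T_r}\bydef\sup_{y\in\R^2}\big\|g\big(t,X(t,x)+y\big)\big\|_{L^r_x(\R^2;L^2_t(0,T))}.
\]
This norm is monotone in $|g|$ and invariant under translations. Therefore $g\mapsto K_\lambda*|g|$ and $S_\lambda$ are uniformly bounded on $\T_r$. Moreover, $\T_2=L^2L^2$ and, by the inequalities of Minkowski and H\"older,
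\[
\norm{g}_{\T_r}\leq\norm{g}_{L^2L^r},\qquad
\norm{g}_{\T_r}\leq\norm{g}_{\T_2}^{2/r}\norm{g}_{\T_\infty}^{1-2/r}.
\]

\begin{lem}\label{lem:trace}
For $\lambda\geq1$ and $2\leq r\leq\infty$, one has $\norm{F_\lambda}_{\T_r}\lesssim\lambda^{-\frac12-\frac1r}a_\lambda$.
\end{lem}

\begin{proof}
The case $r=2$ is contained in \eqref{dyadic}, so it suffices to treat $r=\infty$. Let $\gamma$ be a curve with $|\dot\gamma|\leq\kappa$. We first recall the estimate
\begin{equation}\label{free:trace}
\big\|(e^{it|D|}g_\lambda)(\gamma(t))\big\|_{L^2_t}\lesssim\lambda^{\frac12}\norm{g_\lambda}_2
\end{equation}
from \cite{H2}, with its proof. In polar coordinates, the function on the left is a constant multiple of
\[
\int_{\mathbb S^1}W_e\big(t+e\cdot\gamma(t)\big)\,de,
\qquad
W_e(\tau)=\int_0^\infty e^{i\rho\tau}\widehat{g_\lambda}(\rho e)\rho\,d\rho .
\]
The derivative of $t+e\cdot\gamma(t)$ is at least $1-\kappa$, and $\int_{\mathbb S^1}\norm{W_e}_{L^2(\R)}^2de\lesssim\lambda\norm{g_\lambda}_2^2$ by Plancherel's theorem. This proves \eqref{free:trace}.

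Now set $w=b+i|D|^{-1}\curl E$, so that $|F_\lambda|\lesssim K_\lambda*|w_\lambda|$. By \eqref{EM1},
\[
(\partial_t+1-i|D|)w_\lambda=q\bydef w_\lambda-i|D|^{-1}\curl j_\lambda,
\]
and $\norm{w_\lambda(0)}_2+\norm{q}_{L^2L^2}\lesssim\lambda^{-1}a_\lambda$ by \eqref{dyadic}. Duhamel's formula and the Cauchy--Schwarz inequality yield
\[
|w_\lambda(t)|^2\leq2\big|e^{it|D|}w_\lambda(0)\big|^2+2\int_0^t\big|e^{i(t-t')|D|}q(t')\big|^2dt',
\]
because $\int_0^te^{-2(t-t')}dt'\leq1$. We evaluate this at $\gamma(t)=X(t,x)+y$, integrate in $t$ and apply \eqref{free:trace} for each $t'$.
\end{proof}

\subsection{Control of the current}

The current has the same traces as the field, and it also has some regularity in time.

\begin{lem}\label{lem:current}
For $\lambda\geq1$ and $r\in\{2,p,\infty\}$, one has
\begin{gather}
\norm{j-S_\lambda j}_{\T_\infty}\lesssim\eps\lambda^{-\frac12},\qquad \norm{j}_{\T_\infty}\lesssim J_r,\label{j1}\\
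\norm{\nabla_{t,x}S_\lambda j}_{\T_\infty}\lesssim\lambda^{1-\theta}(J_r+mV),\label{j2}\\
\norm{S_1\partial_tG}_{L^2L^{2p}}\lesssim\eps+mV.\label{j3}
\end{gather}
\end{lem}

\begin{proof}
Let $\mu\geq1$. Lemmas \ref{lem:energy} and \ref{lem:trace} give
\[
\norm{\nabla S_\mu b}_{\T_\infty}\lesssim m+\eps\mu^{\frac12},\qquad
\norm{b-S_\mu b}_{\T_\infty}\lesssim\eps\mu^{-\frac12}.
\]
We write $G=\nabla^\perp\Delta^{-1}(u\cdot\nabla S_\mu b)+P\big((b-S_\mu b)u^\perp\big)$. Then \eqref{kernel} yields
\[
\norm{G_\mu}_{\T_\infty}\lesssim U\big(m\mu^{-1}+\eps\mu^{-\frac12}\big)\lesssim\eps\mu^{-\frac12}.
\]
The same bound holds for $E_\mu$, hence for $j_\mu$. Since $\norm{S_1j}_{L^2L^\infty}\lesssim J_r$, summation in $\mu$ proves \eqref{j1} and the bound on the space derivatives in \eqref{j2}.

We turn to $\partial_tj=\partial_tE-\partial_tG$. From $\partial_tE=-\nabla^\perp b-j$, we get $\norm{S_\lambda\partial_tE}_{\T_\infty}\lesssim J_r+\eps\lambda^{1/2}$. Since $\partial_tu$ is divergence-free,
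\[
\partial_tG=G'+G'',\qquad G'=P(\partial_tb\,u^\perp),\qquad G''=\nabla^\perp\Delta^{-1}(\partial_tu\cdot\nabla b).
\]
We have $\norm{G'}_{L^2L^2}\lesssim\eps$. The Hardy--Littlewood--Sobolev inequality and \eqref{Jr} give
\[
\norm{G''}_{L^2L^p}\lesssim\norm{\partial_tu}_{L^\infty L^p}\norm{\nabla b}_{L^2L^2}\lesssim mV.
\]
By Bernstein's inequality, this proves \eqref{j3}, as well as $\norm{S_1G'}_{\T_\infty}\lesssim\eps$ and $\norm{S_\lambda G''}_{\T_\infty}\lesssim\lambda^{1-\alpha}mV$.

It remains to treat $G'_\mu$ for $1<\mu\leq\lambda$. By \eqref{commutator}, $(u\,\partial_tb)_\mu=u\,\partial_tb_\mu+R$ with $\norm{R}_{L^2L^2}\lesssim\mu^{-\alpha}\Omega\eps$. We apply $P$ and a wider frequency cutoff to this identity. For the first term we use Lemma \ref{lem:trace} and $\partial_tb=-\curl E$, and for the second we use Bernstein's inequality. This gives
\[
\norm{G'_\mu}_{\T_\infty}\lesssim\eps\mu^{\frac12}+\mu^{1-\alpha}\Omega\eps .
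\]
Summing over $\mu$ completes the proof of \eqref{j2}.
\end{proof}

\subsection{Integration by parts along particle paths}

We come to the main estimate. It concerns
\[
I_\lambda(x)\bydef\int_0^T(j\cdot\nabla b_\lambda)\big(t,X(t,x)\big)\,dt,
\]
and gains a factor $\lambda^{-\theta}$ over a direct use of Lemma \ref{lem:trace}.

\begin{prop}\label{prop:key}
For $\lambda\geq1$ and $r\in\{p,\infty\}$, one has
\[
\norm{I_\lambda}_r\lesssim\lambda^{\frac12-\frac1r-\theta}a_\lambda\big(J_r+(m+J_r)V\big).
\]
\end{prop}

\begin{proof}
For a constant vector $v$ with $|v|<1$, the operator $L_v=\Delta-(v\cdot\nabla)^2$ is elliptic. We define
\[
Z^v\bydef\nabla L_v^{-1}(\partial_tb-v\cdot\nabla b)=-\nabla L_v^{-1}(\curl E+v\cdot\nabla b).
\]
Since $(\partial_t+v\cdot\nabla)(\partial_t-v\cdot\nabla)b=L_vb+\curl j$, we have
\begin{equation}\label{division}
\nabla b=(\partial_t+v\cdot\nabla)Z^v-\nabla L_v^{-1}\curl j .
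\end{equation}
The field $Z^v$ is obtained from $F$ by a multiplier of degree zero, which is smooth in $v$. Hence, uniformly in $|v|\leq\kappa$,
\[
|Z^v_\lambda|+|\partial_vZ^v_\lambda|+\lambda^{-1}|\nabla Z^v_\lambda|\lesssim K_\lambda*|F_\lambda| .
\]

Fix $x$ and let $\gamma(t)=X(t,x)$. We use \eqref{division} with a regularization of $\dot\gamma$. Let $\varrho^\lambda$ be a nonnegative mollifier at scale $\lambda^{-1}$, and set $v(t)=(\varrho^\lambda*u)(t,\gamma(t))$. Then $|v|\leq\kappa$ and, by \eqref{GN} and \eqref{Jr},
\[
\lambda|\dot\gamma-v|+|\dot v|\lesssim\lambda^{1-\alpha}V .
\]
Let $z(t)=Z^{v(t)}_\lambda(t,\gamma(t))$ and $g(t)=S_\lambda j(t,\gamma(t))$. The chain rule and \eqref{division} show that $\nabla b_\lambda(t,\gamma(t))=\dot z(t)+\mathfrak e(t)$, where
\[
|\mathfrak e(t)|\lesssim\big(\lambda^{1-\alpha}V\,K_\lambda*|F_\lambda|+K_\lambda*|j_\lambda|\big)(t,\gamma(t)).
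\]
Therefore
\[
I_\lambda=\int_0^T\big((j-S_\lambda j)\cdot\nabla b_\lambda\big)(t,\gamma(t))\,dt
+\big[g\cdot z\big]_0^T-\int_0^T\dot g\cdot z\,dt+\int_0^Tg\cdot\mathfrak e\,dt .
\]

We estimate these four terms in $L^r_x$. In the three integrals we place the first factor in $\T_\infty$ and the second in $\T_r$. By \eqref{j1} and Lemma \ref{lem:trace}, the first term is $O(\eps\lambda^{-1/r}a_\lambda)$. The boundary term is bounded by
\[
\norm{j}_{L^\infty L^{2r}}\norm{F_\lambda}_{L^\infty L^{2r}}\lesssim J_r\lambda^{-\frac1r}a_\lambda .
\]
By \eqref{j2}, the third term is bounded by $\lambda^{1-\theta}(J_r+mV)\lambda^{-\frac12-\frac1r}a_\lambda$. Finally, $\norm{j_\lambda}_{L^2L^r}\lesssim\lambda^{-2/r}a_\lambda$ by \eqref{dyadic}, so that the last term is bounded by
\[
J_r\big(\lambda^{\frac12-\frac1r-\alpha}V+\lambda^{-\frac2r}\big)a_\lambda .
\]
All four bounds are acceptable, because $\theta\leq\alpha$ and $\theta\leq\frac12$.
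\end{proof}

\section{Subluminal two-dimensional plasmas}

\subsection{Controlling the vorticity}\label{sec:vorticity}

By \eqref{wave},
\[
\omega\big(T,X(T,x)\big)=\omega_0(x)-I(x),\qquad
I(x)\bydef\int_0^T(j\cdot\nabla b)\big(t,X(t,x)\big)\,dt .
\]
The estimates below also hold with $T$ replaced by any earlier time.

\begin{prop}\label{prop:vorticity}
A smooth solution with $U\leq\kappa<1$ satisfies
\begin{equation}\label{large}
\Omega\leq2\norm{\omega_0}_p+C(\kappa,p,m),\qquad \norm{I}_2\lesssim m\eps,
\end{equation}
where $C(\kappa,p,m)$ is increasing in $m$. If $\eta$ satisfies \eqref{eta}, then
\begin{align}
\norm{I}_p&\lesssim m^6\eta^{2-\frac1p}&&\text{if }\eta\leq1,\label{small}\\
\norm{I}_\infty&\lesssim m^7(1+\eta)^2\big(\norm{F_0}_{\dot B^1_{2,1}}+\eta\big)^2&&\text{if }p=4.\label{infty}
\end{align}
\end{prop}

\begin{proof}
Let $\beta=\theta-\frac12+\frac1p=\min\{\frac\alpha2,\frac1p\}>0$. Since $a_\lambda\lesssim\eps$ and $J_p\lesssim m$, Proposition \ref{prop:key} gives, for every dyadic $\Lambda\geq1$,
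\begin{equation}\label{high}
\sum_{\lambda>\Lambda}\norm{I_\lambda}_p\lesssim\Lambda^{-\beta}\eps(J_p+mV).
\end{equation}

\medskip\noindent\textbf{Data of any size.}
The right-hand side of \eqref{high} is $O(\Lambda^{-\beta}m^4(1+\Omega))$, which is linear in $\Omega$. The remaining frequencies contribute at most
\[
\norm{j}_{L^2L^{2p}}\norm{\nabla S_\Lambda b}_{L^2L^{2p}}\lesssim m^2\Lambda .
\]
Thus $\Omega\leq\norm{\omega_0}_p+Cm^2\Lambda+C\Lambda^{-\beta}m^4(1+\Omega)$. Choosing $\Lambda$ so that $C\Lambda^{-\beta}m^4\leq\frac12$ proves the first bound in \eqref{large}. For the second one, we write
\[
\norm{I}_2\leq\norm{j}_{L^2L^4}\norm{\nabla S_1b}_{L^2L^4}+\norm{j}_{\T_\infty}\norm{\nabla(b-S_1b)}_{L^2L^2}
\lesssim J_2^2+J_2\eps\lesssim m\eps .
\]

\medskip\noindent\textbf{Cancellation at low frequencies.}
Let $\mathsf e=\partial_tS_1E$. Amp\`ere's equation reads $S_1j=-\nabla^\perp S_1b-\mathsf e$, whence
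\[
j\cdot\nabla S_1b=(j-S_1j)\cdot\nabla S_1b-\mathsf e\cdot\nabla S_1b .
\]
Here $\norm{j-S_1j}_{L^2L^{2p}}\lesssim\norm{\nabla j}_{L^2L^2}\lesssim\eps$. Moreover,
\[
\partial_t\mathsf e+\mathsf e=S_1(\partial_tG-\nabla^\perp\partial_tb).
\]
By \eqref{j3} and \eqref{H1}, it follows that $\norm{\mathsf e-e^{-t}\mathsf e(0)}_{L^2L^{2p}}\lesssim\eps+mV$. We also have $\norm{\mathsf e(0)}_{2p}\lesssim J_p$, and we pair the term $e^{-t}\mathsf e(0)$ with the bound $\norm{\nabla S_1b}_{L^\infty L^{2p}}\lesssim\eps$. Altogether,
\[
\norm{j\cdot\nabla S_1b}_{L^1L^p}\lesssim(\eps+mV)J_p .
\]
If \eqref{eta} holds with $\eta\leq1$, then $\eps\lesssim m^2\eta$, $V\lesssim m^3\eta$ and $J_p\lesssim m^2\eta^{1-1/p}$. Adding \eqref{high} with $\Lambda=1$, we obtain \eqref{small}.

\medskip\noindent\textbf{Bounded vorticity.}
If $p=4$, then $\theta=\frac12$, and Proposition \ref{prop:key} with $r=\infty$ gives
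\[
\norm{I}_\infty\lesssim J_\infty^2+\big(J_\infty+(m+J_\infty)V\big)\sum_\lambda a_\lambda .
\]
Since $V\lesssim m^3\eta(1+\eta)$, the bound \eqref{infty} follows from Lemma \ref{lem:besov}.
\end{proof}

\subsection{Regularity and uniqueness of Yudovich solutions}

The next lemma does not require any restriction on the speed.

\begin{lem}\label{lem:yudovich}
Let $Y=H^s$ with $1\leq s<\frac32$, or $Y=B^1_{2,r}$ with $1\leq r\leq2$. Consider a Yudovich solution on $[0,T]$ with $F_0\in Y$ and
\begin{equation}\label{n:bound}
\norm{u}_{L^\infty L^2}+\norm{\omega}_{L^\infty(L^4\cap L^\infty)}\leq n .
\end{equation}
Then $(F,j)\in L^\infty Y$, $\partial_t(u,F)\in L^\infty L^2$ and $u\in C^\beta([0,T]\times\R^2)$ for every $\beta<1$. The bounds depend only on $n$, $T$, $\norm{F_0}_Y$ and the exponents. If $F_0\in B^1_{2,1}$, there is no other Yudovich solution with the same data.
\end{lem}

\begin{proof}
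By \eqref{GN}, $u$ is bounded in $L^\infty C^{1/2}$, so multiplication by $u$ is bounded on $H^{s-1}$. Since $\curl P(bu^\perp)=u\cdot\nabla b$, the map $b\mapsto P(bu^\perp)$ is bounded on $L^2$ and on $H^s$, and on $B^1_{2,r}$ by interpolation. For this given $u$, the equation for $F$ is thus a bounded linear perturbation of the free Maxwell group, both on $L^2$ and on $Y$. Its unique solution in $L^2$ therefore remains bounded in $Y$, and so does $j$. The equations then give $\partial_t(u,F)\in L^\infty L^2$ and $\nabla_{t,x}u\in L^\infty L^q$ for $4\leq q<\infty$. The H\"older bound follows from Morrey's inequality in $(t,x)$.

If $F_0\in B^1_{2,1}$, then $u$, $b$ and $j$ are bounded functions, for any Yudovich solution. Let $\mathcal D(t)$ be the squared $L^2$-distance between two of them. The differences of the currents and of the Lorentz forces are $O(\mathcal D^{1/2})$ in $L^2$. Following Yudovich \cite{Yud}, we use $\norm{\nabla u}_q\leq Cq$ to get $\mathcal D'\leq Cq\mathcal D^{1-1/q}$, with $C$ independent of $q\geq4$. Hence $\mathcal D(t)\leq(Ct)^q$. Letting $q\to\infty$ and iterating in time gives $\mathcal D=0$.
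\end{proof}

\subsection{Approximation procedure and proof of Theorem \ref{thm:local}}\label{sec:approx}

Suppose first that the data belong to every $H^k$ and that $\norm{u_0}_\infty<\kappa$. The coupling terms in \eqref{EM1} are of order zero. Hence the classical energy method for the Euler equations \cite[Chapter 3]{MB} provides a local smooth solution, together with the estimate
\[
\frac d{dt}\norm{(u,F)}_{H^k}\leq C_k\big(1+\norm{\nabla u}_\infty+\norm{(u,b,j)}_\infty^2\big)\norm{(u,F)}_{H^k},\qquad k\geq3 .
\]
As long as $\norm{u}_\infty\leq\kappa$, Proposition \ref{prop:vorticity} and Lemma \ref{lem:besov}, used with $p=4$, bound $\omega$, $b$ and $j$ in $L^\infty$. The logarithmic inequality of \cite{BKM},
\[
\norm{\nabla u}_\infty\lesssim1+\norm{u}_2+\norm{\omega}_\infty\log(e+\norm{u}_{H^3}),
\]
then prevents blow-up. The solution thus stays smooth up to the first time at which $\norm{u}_\infty=\kappa$, and forever if there is no such time.

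For general data, we convolve with nonnegative mollifiers, which increases none of the relevant norms. We obtain smooth solutions $(u^k,F^k)$ and first times $T_k\in(0,\infty]$ as above. By Lemmas \ref{lem:energy} and \ref{lem:besov} and Proposition \ref{prop:vorticity}, they satisfy the bounds of the theorem on $[0,T_k)$, uniformly in $k$. The equations then bound $\partial_t(u^k,F^k)$ in $L^\infty L^2$, so that \eqref{GN} gives
\begin{equation}\label{equi}
\norm{u^k(t)-u^k(t')}_\infty\leq C|t-t'|^{1-\vartheta}.
\end{equation}
In particular, $\inf T_k>0$, and we may assume that $T_k\to T\in(0,\infty]$.

By the theorems of Rellich and Ascoli, a subsequence converges in $C([0,T'];L^2_{\rm loc})$ for all $T'<T$, and weakly in $L^2$ at each time. Then $j^k\rightharpoonup j$ weakly in $L^2$, and all products pass to the limit. The limit is a weak solution with the stated bounds. It satisfies \eqref{energy}, because $\partial_t(u,F)\in L^\infty L^2$, $\nabla u\in L^\infty L^p$ and $F\in L^\infty H^1$ justify the usual computation.

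Comparing the energy identities of $(u^k,F^k)$ and $(u,F)$ shows that $u^k(t)\to u(t)$ strongly in $L^2$, hence in $L^\infty$ by \eqref{GN}. If $T<\infty$, the solution extends to $t=T$ by continuity, and \eqref{equi} yields $\norm{u(T)}_\infty=\lim\norm{u^k(T_k)}_\infty=\kappa$. Uniqueness was proved in Lemma \ref{lem:yudovich}.\qed

\subsection{Proof of Theorem \ref{thm:global}}

We take $\kappa=\frac12$ and, in rescaled variables,
\[
\eta=\max\big\{(4\norm{\omega_0}_p)^\vartheta,\ \norm{\nabla F_0}_2\big\}.
\]
We may assume that $\eta>0$. By \eqref{scaling}, $c\eta$ does not depend on $c$, and \eqref{threshold} implies that $m\leq2+\mathcal E_0$ and that $m^6\eta^{1/p}$ is as small as we wish, provided $C$ is large.

Consider one of the smooth approximations. On any interval $[0,T]$ on which $\Omega\leq\eta^{1+\alpha}$, we have $U\leq\frac14$ by \eqref{GN}. Since $2-\frac1p=1+\alpha+\frac1p$, the bound \eqref{small} then gives
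\[
\Omega\leq\tfrac14\eta^{1+\alpha}+C'm^6\eta^{\frac1p}\,\eta^{1+\alpha}\leq\tfrac12\eta^{1+\alpha}.
\]
By continuity, these bounds never fail. Hence $T_k=\infty$, and the limit constructed in Section \ref{sec:approx} is global.

It remains to check uniformity in $c$. In rescaled variables, $m=O(1)$, $\eps=O(c^{-1})$ and $\Omega=O(c^{-2+2/p})$. By \eqref{large}, $\norm{I}_2=O(c^{-1})$. In case (ii), Lemma \ref{lem:besov} and \eqref{infty} give $\sum a_\lambda=O(c^{-1})$ and $\norm{I}_\infty=O(c^{-2})$. In view of \eqref{scaling}, \eqref{H1} and \eqref{dyadic}, these are exactly the uniform bounds claimed in the original variables.\qed

\section{Rough fields and superluminal plasmas}

We keep the normalization $c=\sigma=1$. We write $F^h=(E^h,b^h)$ for the solution of the free Maxwell system (that is, with $j=0$) with data $h$.

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\mathcal Y_n$ be the set of $F_0\in Y$ for which there is a Yudovich solution on $[0,\frac1n]$ satisfying \eqref{n:bound}. By Lemma \ref{lem:yudovich} and the compactness argument of Section \ref{sec:approx}, $\mathcal Y_n$ is closed. It suffices to show that it has empty interior. Suppose, on the contrary, that it contains the closed ball of radius $\delta$ around some $\bar F=(\bar E,\bar b)$. By density, we may assume that $\bar F$ belongs to every $H^k$.

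The field $u_0$ is continuous and vanishes at infinity. After a translation, we may therefore assume that $v\bydef u_0(0)$ satisfies $|v|<1$ in case (a), $|v|=1$ in case (b) and $|v|>1$ in case (c). The initial current $\bar j=\bar E-P(\bar bu_0^\perp)$ belongs to $H^{5/4}$, so it is continuous. Changing $\bar E$ slightly and reducing $\delta$, we arrange that $\nu\bydef\bar j(0)\neq0$, and that $\nu\cdot v\neq0$ in case (b).

For $\norm{h}_Y\leq\delta$, consider a solution with data $(u_0,\bar F+h)$ satisfying \eqref{n:bound}, and write
\[
F=\bar F+F^h+\mathcal R,\qquad \mathcal R=(\mathcal R^E,\mathcal R^b).
\]
Set $s=1$ in cases (a) and (b). The remainder $\mathcal R$ solves Maxwell's equations with zero data and with the source $(-j-\nabla^\perp\bar b,-\curl\bar E)$, which is bounded in $L^\infty H^s$ by Lemma \ref{lem:yudovich}. In particular, $\norm{\mathcal R(t)}_{H^s}\leq Ct$.

Fix a radial function $\Phi\geq0$, smooth and supported in the unit disk, with $\int\Phi=1$. Given a $C^1$ curve $\gamma$, we test the vorticity equation against $\phi(t,x)=\lambda^2\Phi(\lambda(x-\gamma(t)))$. Since $|\omega|\leq n$, this gives, for $\tau\leq\frac1n$,
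\begin{equation}\label{test}
\Big|\int_0^\tau\!\!\int\phi\,j\cdot\nabla b\,dx\,dt\Big|
\leq2n+n\int_0^\tau\!\!\int|u-\dot\gamma|\,|\nabla\phi|\,dx\,dt .
\end{equation}
We are going to contradict this inequality.

\medskip\noindent\textbf{Reduction of (a) and (b) to a linear estimate.}
Here $Y=B^1_{2,r}$ with $1\leq r\leq2$. Fix $\rho>0$ and $H\in C_c^\infty$, with divergence-free electric part and $\norm{H}_{\dot B^1_{2,r}}\leq\delta'$. Take
\[
h=H(\cdot/\tau),\qquad \gamma(t)=tv,\qquad \lambda=(\rho\tau)^{-1},
\]
and let $\tau\to0$. If $\delta'$ is a small multiple of $\delta$, then $\norm{h}_Y\leq\delta$ for small $\tau$. The constants in this step may depend on $H$ and $\rho$.

For $t\leq\tau$, both $\phi$ and $F^h=F^H(\cdot/\tau,\cdot/\tau)$ are supported in $\{|x|\leq C\tau\}$, where $|u-v|\leq C\tau^{3/4}$. The last term of \eqref{test} therefore tends to zero. Next, we have $j=\bar j+j^h+j'$, where
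\[
j^h=E^h-P(b^hv^\perp),\qquad
j'=\mathcal R^E-P\big(\mathcal R^bu^\perp+\bar b(u-u_0)^\perp+b^h(u-v)^\perp\big).
\]
The function $j^h=j^H(\cdot/\tau,\cdot/\tau)$ is bounded, while $\norm{j'}_4\leq C\tau^{3/4}$. As $\norm{\phi}_4\leq C\tau^{-3/2}$ and $\norm{\nabla b}_2\leq C$, the contribution of $j'$ to the left-hand side of \eqref{test} is $O(\tau^{1/4})$. The contribution of $(\bar j+j^h)\cdot\nabla(\bar b+\mathcal R^b)$ is $O(\tau)$, because $\norm{\phi}_2\leq C\tau^{-1}$.

In the remaining term, $(\bar j+j^h)\cdot\nabla b^h$, we rescale $(t,x)$ by $\tau$. Letting $\tau\to0$ and then $\rho\to0$, we arrive at
\[
\Big|\int_0^1\big((\nu+j^H)\cdot\nabla b^H\big)(t,tv)\,dt\Big|\leq2n .
\]
The same holds for $-H$. Subtracting the two integrals removes the quadratic term. By homogeneity, we conclude that, for all $H\in C_c^\infty$ with divergence-free electric part,
\begin{equation}\label{linear}
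|\ell(H)|\leq\frac{2n}{\delta'}\norm{H}_{\dot B^1_{2,r}},
\qquad \ell(H)\bydef\int_0^1\nu\cdot\nabla b^H(t,tv)\,dt .
\end{equation}

\medskip\noindent\textbf{Case (a).}
Choose $\chi\in C_c^\infty$ with $\nu\cdot\nabla\Delta\chi(0)=1$, and let $H=(\nabla^\perp L_v\chi,0)$. For the free wave $F^H$, the identity \eqref{division} reads $\nabla b^H=(\partial_t+v\cdot\nabla)Z^v$, and $Z^v(0,\cdot)=-\nabla\Delta\chi$. Furthermore, $Z^v(t,tv)\to0$ as $t\to\infty$, by the Riemann--Lebesgue lemma in the variable $|\xi|$. Hence
\[
\ell\big(H(2^k\cdot)\big)=\nu\cdot\big(Z^v(2^k,2^kv)-Z^v(0,0)\big)\longrightarrow1\quad\text{as }k\to\infty .
\]
The block of $\nabla(H(2^k\cdot))$ at frequency $2^l$ is $O(2^{-|k-l|})$ in $L^2$. Therefore $\sum_{k=1}^NH(2^k\cdot)$ has norm $O(N^{1/r})$ in $\dot B^1_{2,r}$, while $\ell$ takes the value $N+o(N)$ on it. This contradicts \eqref{linear}, since $r>1$.

\medskip\noindent\textbf{Case (b).}
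After a rotation, $v=e_1$. Take $\zeta\in C_c^\infty(\R)$ with $\zeta''(0)=1$, and $\chi\in C_c^\infty(\R^2)$ equal to one for $|x|\leq3$. Let
\[
H=(\nabla^\perp\psi,\partial_1\psi),\qquad \psi=\mu^{-1}\zeta(\mu x_1)\chi(x).
\]
By finite speed of propagation, $b^H=\zeta'(\mu(x_1-t))$ near the segment $\{(t,te_1):0\leq t\leq1\}$. Thus $\ell(H)=\mu\,\nu\cdot v$. On the other hand, $\norm{H}_{\dot B^1_{2,1}}\lesssim\norm{H}_2^{1/2}\norm{H}_{H^2}^{1/2}\lesssim\mu^{1/2}$. This contradicts \eqref{linear} as $\mu\to\infty$.

\medskip\noindent\textbf{Case (c): a wave adapted to a given curve.}
We now keep $\tau$ small and fixed, and let $\lambda\to\infty$ through dyadic values. Constants are independent of $\tau$ and $\lambda$. Let $\Gamma$ be the set of curves $\gamma\in C^1([0,\tau];\R^2)$ such that
\[
\gamma(0)=0,\qquad\dot\gamma(0)=v,\qquad|\dot\gamma(t)-\dot\gamma(t')|\leq C_0|t-t'|^{\frac12}.
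\]
It is convex and compact in $C^1$. By Lemma \ref{lem:yudovich}, we can choose $C_0$ so that $\Gamma$ contains the particle path issued from the origin, for each of the solutions under consideration. For small $\tau$, every $\gamma\in\Gamma$ satisfies $|\gamma(t)-\gamma(t')|\geq v_*|t-t'|$, with $v_*=\frac12(1+|v|)>1$.

For $\psi\in C_c^\infty(\R^2\setminus\{0\})$, the nonstationary phase principle gives
\begin{equation}\label{nonstat}
\Big|\int e^{i(t|\xi|+x\cdot\xi)}\psi(\xi)\,d\xi\Big|\leq C(1+|t|)^{-2}\qquad\text{if }|x|\geq v_*|t| .
\end{equation}
By the $TT^*$ argument and Schur's test, the trace estimate \eqref{free:trace} therefore also holds on all translates of curves of $\Gamma$.

Fix a nonzero radial $\psi\geq0$, smooth and supported in $\{\frac12\leq|\xi|\leq1\}$, where $\widehat\Phi>0$. Consider the free waves
\begin{align*}
k(t,x)&=\operatorname{Re}\int e^{i(t|\xi|+x\cdot\xi)}(-i\nu\cdot\xi)\widehat\Phi(\xi)\psi(\xi)\,d\xi,\\
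k^*(t,x)&=\Phi*(\nu\cdot\nabla k)=\operatorname{Re}\int e^{i(t|\xi|+x\cdot\xi)}(\nu\cdot\xi)^2\widehat\Phi(\xi)^2\psi(\xi)\,d\xi .
\end{align*}
For $\gamma\in\Gamma$, let $h=h[\gamma]$ be the data of the free electromagnetic field with
\[
b^h(t,x)=A\int_0^\tau k\big(\lambda(t-t'),\lambda(x-\gamma(t'))\big)\,dt' .
\]
Its frequencies are of size $\lambda$. By \eqref{nonstat},
\[
\norm{h}_2^2\leq CA^2\lambda^{-2}\int_0^\tau\!\!\int_0^\tau(1+\lambda|t-t'|)^{-2}dt\,dt'\leq CA^2\lambda^{-3}\tau .
\]
Thus $\norm{h}_{H^s}\leq\delta$ if we take $A=\delta_1\tau^{-1/2}\lambda^{3/2-s}$, where $\delta_1$ is a small multiple of $\delta$.

With the same curve $\gamma$ in the test function $\phi$, we have
\[
\frac1A\int_0^\tau\!\!\int\phi\,\nu\cdot\nabla b^h\,dx\,dt
=\lambda\int_0^\tau\!\!\int_0^\tau k^*\big(\lambda(t-t'),\lambda(\gamma(t)-\gamma(t'))\big)\,dt'\,dt .
\]
By \eqref{nonstat} and the equicontinuity of the velocities $\dot\gamma$, the right-hand side converges as $\lambda\to\infty$, uniformly on $\Gamma$, to $\int_0^\tau\mathcal K(\dot\gamma(t))\,dt$, where
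\[
\mathcal K(w)\bydef\int_\R k^*(z,zw)\,dz
=2\pi\int_{\{|\xi|+w\cdot\xi=0\}}\frac{(\nu\cdot\xi)^2\,\widehat\Phi(\xi)^2\,\psi(\xi)}{\big|w+\xi/|\xi|\big|}\,d\mathcal H^1(\xi).
\]
For $|w|>1$, the domain of the last integral consists of two nonparallel half-lines, so $\mathcal K$ is continuous and positive there. Hence there is $c_1>0$ such that, for $\tau$ small and then $\lambda$ large,
\begin{equation}\label{main:term}
\int_0^\tau\!\!\int\phi\,\nu\cdot\nabla b^h\,dx\,dt\geq c_1\tau^{\frac12}\lambda^{\frac32-s}
\qquad\text{for all }\gamma\in\Gamma .
\end{equation}

\medskip\noindent\textbf{Case (c): choice of the curve.}
The wave $h[\gamma]$ modifies the flow, so we select $\gamma$ by a fixed point argument. Since $H^s\subset B^1_{2,1}$, the solution with data $(u_0,\bar F+h[\gamma])$ is unique. Its velocity is log-Lipschitz, so it has a unique particle path $\gamma^\sharp\in\Gamma$ issued from the origin. The map $\gamma\mapsto h[\gamma]$ is continuous from $\Gamma$ to $H^s$. By compactness and these two uniqueness statements, $\gamma\mapsto\gamma^\sharp$ is continuous on $\Gamma$. Schauder's theorem provides a curve with $\gamma^\sharp=\gamma$, which we use in \eqref{test}.

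On the support of $\phi$, we now have $|u-\dot\gamma|\leq C_\beta\lambda^{-\beta}$ for all $\beta<1$. Choosing $\beta>s-\frac12$, we see that the right-hand side of \eqref{test} is $o(\lambda^{3/2-s})$. On the left-hand side, we write
\[
j\cdot\nabla b=\nu\cdot\nabla b^h+(j-\nu)\cdot\nabla b^h+j\cdot\nabla\bar b+j\cdot\nabla\mathcal R^b .
\]
Since $j$ is bounded, the third term contributes $O(1)$.

For the second term, note that $j-\bar j$ is bounded in $H^s$ and is $O(\lambda^{-s}+\tau^{3/4})$ in $L^2$. By interpolation and the continuity of $\bar j$, the supremum $\varpi$ of $|j-\nu|$ on the support of $\phi$ is as small as we wish, when $\tau$ is small and $\lambda$ is large. By the trace estimate, this term contributes at most $C\varpi\tau^{1/2}\lambda^{3/2-s}$.

For the last term, Duhamel's formula and the trace estimate give
\[
\sup_y\norm{\mathcal R_\mu(t,\gamma(t)+y)}_{L^2(0,\tau)}\leq C\tau\mu^{\frac12-s}\qquad(\mu\geq1),
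\]
and we also have $|\nabla S_1\mathcal R|\leq C\tau$. Since $\div j=0$,
\[
\int\phi\,j\cdot\nabla\mathcal R^b\,dx=\int\phi\,j\cdot\nabla S_\lambda\mathcal R^b\,dx-\int(\mathcal R^b-S_\lambda\mathcal R^b)\,j\cdot\nabla\phi\,dx .
\]
Summing over $\mu$, with $\frac12<s<\frac32$, shows that this term contributes at most $C\tau^{3/2}\lambda^{3/2-s}$.

We finally fix $\tau$ so small that $C(\varpi+\tau)\leq\frac12c_1$ for large $\lambda$. Then \eqref{main:term} contradicts \eqref{test} as $\lambda\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:dipole}}

We use the Chaplygin--Lamb dipole travelling at the speed of light (see \cite{AC}). Let $\mathsf J_0,\mathsf J_1$ be the Bessel functions, and let $\mathsf k$ be the first positive zero of $\mathsf J_1$. Set $W=e_1+\nabla^\perp\Psi$, where
\[
\Psi=\frac{2\mathsf J_1(\mathsf k|x|)}{\mathsf k\,\mathsf J_0(\mathsf k)}\frac{x_2}{|x|}\quad\text{for }|x|\leq1,
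\qquad
\Psi=\big(1-|x|^{-2}\big)x_2\quad\text{for }|x|\geq1 .
\]
Then $\bar u(t,x)=W(x-te_1)$ solves the Euler equations. The field $W$ belongs to $H^1\cap W^{1,\infty}$ and is smooth in the open unit disk. Since $-1<\mathsf J_0(\mathsf k)<0$, we have $W_1(0)=1-\mathsf J_0(\mathsf k)^{-1}>2$. We take $u_0=W$.

Fix a nonzero real $\chi\in C_c^\infty$, supported in the part of the open disk where $W_1>2$. Define
\[
b^{\rm app}=\delta\lambda^{-s}A\cos\big(\lambda(x_1-t)\big),\qquad
A(t,x)=\chi(x-te_1)\exp\Big(\tfrac t2\big(W_1(x-te_1)-1\big)\Big),
\]
and consider the data $b_0=b^{\rm app}(0)$ and $E_0=\delta\lambda^{-s-1}\nabla^\perp(\chi\sin\lambda x_1)$. We fix $\delta>0$ so that $\norm{F_0}_{H^s}\leq M^{-1}$ for all $\lambda\geq1$, and then $T$ so that $\delta e^{T/2}\norm{\chi}_2>2M$.

Suppose that, for every $\lambda$, there is a solution satisfying \eqref{M:bound}. We work on $[0,T]$ and let $\lambda\to\infty$. By \eqref{GN}, $u$ is uniformly bounded, so Gr\"onwall's lemma gives $\norm{F}_2=O(\lambda^{-s})$. As $F$ is bounded in $H^1$, it follows that $\norm{bj}_2\leq\norm{b}_4\norm{j}_4\to0$. The estimate
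\[
\frac d{dt}\norm{u-\bar u}_2\leq\norm{\nabla W}_\infty\norm{u-\bar u}_2+\norm{bj}_2
\]
and \eqref{GN} then show that $u\to\bar u$ uniformly on $[0,T]\times\R^2$.

The amplitude solves $2(\partial_t+\partial_1)A=(\bar u_1-1)A$, which cancels the leading term of the residual. Therefore
\[
\big\|(\partial_t^2+\partial_t+u\cdot\nabla-\Delta)b^{\rm app}\big\|_2
\leq C\lambda^{-s}\big(1+\lambda\norm{u-\bar u}_\infty\big)=o(\lambda^{1-s}).
\]
Moreover, $\partial_t(b-b^{\rm app})(0)=O(\lambda^{-s})$ in $L^2$. The energy estimate for the wave equation in \eqref{wave} thus gives $\norm{\nabla(b-b^{\rm app})(T)}_2=o(\lambda^{1-s})$. Consequently,
\[
M\geq\norm{b(T)}_{H^s}\geq\frac{\int\nabla b(T)\cdot\nabla b^{\rm app}(T)\,dx}{\norm{b^{\rm app}(T)}_{H^{2-s}}}
\longrightarrow\frac{\delta}{\sqrt2}\norm{A(T)}_2\geq\frac{\delta}{\sqrt2}e^{\frac T2}\norm{\chi}_2>M,
\]
which is a contradiction.\qed

\end{document}
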